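\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{examplebox}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{\textbf{Short Proofs for Strategic Disclosure\\ and Attention Design}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Cao and Sun (2026) analyze two opposed advocates who disclose verifiable
evidence to a receiver that averages what it is shown. We give short,
self-contained proofs of their common-cutoff theorem and of their exact
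finite-pool correction to the optimal attention share. For the first, we
assign each disclosure set a nonnegative slack and show that a set with
the largest positive slack is strictly dominated. This one comparison
covers pure, mixed and correlated equilibria under all strictly opposed
monotone preferences. For the second, we write marginal loss as a smooth
function of four sampling errors evaluated at the cutoff. Deleting one
observation gives their means, and one Taylor formula then expands both
risk and its derivative. No remainder is differentiated, and the original
lower bound on the weight of the receiver's benchmark is not needed.
\end{abstract}

\section{Introduction}

An advocate who addresses an averaging audience wants to show exactly
those observations that pull the average in its direction. When an opponent
does the same, the line between helpful and harmful evidence depends on
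what both sides show. A designer who shifts attention from one side to the
other moves this line, and observations enter and leave the record as it
moves. How much of this feedback must one track to solve the game and find
the best allocation of attention?

We take up this question in the model of \citet{caosun2026}. Their
Theorem~1, on which their design analysis rests, says that every Nash
equilibrium of the finite disclosure game has the same action and that both
advocates use this action as their cutoff. Their Theorem~4, which has much
the longest proof in the paper, locates every risk-minimizing attention
share up to an error $o(1/n)$ in a pool of $n$ observations. We prove both
at full strength and use none of that paper's results.

A small game shows the idea behind the first proof.
\begin{examplebox}
The upward advocate holds the observations $6$ and $9$, and the downward
advocate holds $0$ and $10$. The receiver averages the disclosed values
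and a benchmark of $5$, all with equal weight. The sets $\{6,9\}$ and
$\{0\}$ produce the action $5$. The first is not a dominant strategy:
against $\{10\}$, it yields $7.5$, whereas $\{9\}$ yields $8$.

Charge a set $|x-5|$ for each item $x$ on which it departs from these two
sets, and call the total its slack:
\[
 \begin{array}{c|cccc}
 \text{upward set}&\{6,9\}&\{9\}&\{6\}&\varnothing\\ \hline
 \text{slack}&0&1&4&5
 \end{array}
 \qquad
 \begin{array}{c|cccc}
 \text{downward set}&\{0\}&\varnothing&\{0,10\}&\{10\}\\ \hline
 \text{slack}&0&5&5&10
 \end{array}
\]
The action always lies on the side of $5$ preferred by the advocate with
less slack. A set with the largest slack still in play can therefore never
win, and a set with zero slack can never lose. Deleting sets in decreasing
order of slack leaves only $\{6,9\}$ and $\{0\}$.
\end{examplebox}

The same reasoning solves every finite pool. It compares outcomes one
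profile at a time, so it needs neither linear payoffs nor independent
randomization. It also shows that iterated strict dominance is enough to
reach the equilibrium outcome.

The finite-pool theorem poses a different problem. To locate an optimum
within $o(1/n)$, one needs the derivative of risk to that accuracy. The
original proof expands the cutoff and then differentiates the expected
remainder, which requires following observations across a moving
threshold. We differentiate first. The derivative of the cutoff is an
explicit bounded ratio of tail averages, so marginal loss is a smooth
function of four sampling errors and the benchmark's weight. It then
suffices to find the first two moments of those errors at a fixed share.
The coefficient in the resulting expansion never has to be calculated,
because uniform convergence identifies it.

Apart from calculus and elementary probability, the only outside result
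we use is the Dvoretzky--Kiefer--Wolfowitz inequality.
Sections~\ref{sec:model}--\ref{sec:finite} state the results and prove one
corollary. All other proofs are in the Appendix.

\subsection{Related literature}

\citet{caosun2026} are the source of the model, the balance function, and
both theorems. They prove the common-cutoff theorem for linear payoffs by
solving the two best-response problems, classifying pure equilibria, and
applying a zero-sum value argument to mixed equilibria. Monotone
preferences receive a second proof, based on an auxiliary balance function
for the equilibrium supports and a case analysis. Both arguments center the
numerator of the receiver's average at a candidate value, a device familiar
from fractional programming \citep{dinkelbach1967}. We keep that device.
Our addition is the choice of a set with the largest slack, which replaces
both arguments.

Their finite-pool theorem rests on four lemmas, which use a maximal
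inequality for VC classes, bounds on interval counts, derivatives of
leave-one-out roots, and integration at moving boundaries. Several of our
ingredients appear there: the formula for the derivative of the cutoff,
the fact that inserting an observation cannot carry the cutoff past it,
the mean-value formula for the size of that movement, and the closing
first-order condition. What changes is their use. We apply deletion to
the means of the tail averages and expand marginal loss directly, which
makes the derivative estimates for remainders unnecessary.

\citet{efron1965} counts the vertices of a random convex hull by asking
whether each point lies outside the hull of the others, and
\citet{gartnerwelzl2001} give a general sampling lemma of this kind. Our
identity~\eqref{eq:exactmeans} counts disclosed observations in the same
way.

The cutoff is a two-sample relative of the expectile of
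\citet{neweypowell1987}. Obtaining second-order moments from a Taylor
expansion is standard; see \citet{rilstone1996} for smooth estimators and
\citet{leeullahwang2019} for expectiles. \citet{franguridi2020} isolate the
empirical process evaluated at the estimator as a source of bias in
quantile regression. The monotone grid argument in our second-moment
calculation goes back to \citet{bahadur1966}.

\section{Model}
\label{sec:model}

\subsection{Players, evidence, and timing}

Observations $X_1,\ldots,X_n$ lie in an interval
$\mathcal X=[\underline x,\overline x]$ of length $d$. Sender
$k\in\{1,2\}$ owns those indexed by $I_k$, where $I_1$ and $I_2$ partition
$\{1,\ldots,n\}$. A platform first fixes an attention share $r\in(0,1)$.
Write $r_1=r$ and $r_2=1-r$. Item $i\in I_k$ has weight
$v_i=r_k\omega_i$, where the given numbers $\omega_i>0$ sum to one within
each camp.

The senders see all observations and simultaneously pick sets
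$S_k\subseteq I_k$. The receiver has a benchmark
$a_0\in\operatorname{int}\mathcal X$ with weight $\eta_n>0$. Shown
$S=S_1\cup S_2$, it takes the action
\[
 a_n(S)=\frac{\eta_na_0+\sum_{i\in S}v_iX_i}{\eta_n+\sum_{i\in S}v_i}.
\]
Sender~1's payoff is any strictly increasing function of the action, and
Sender~2's is any strictly decreasing function. Both maximize expected
payoff. The signs $b_1=1$ and $b_2=-1$ record their directions.

\subsection{Equilibrium disclosure}

Fix any realized pool. The surplus and frequency of Sender $k$'s favorable
evidence at a standard $c$ are
\[
 \widehat U_k(c)=\sum_{i\in I_k}\omega_i\bigl(b_k(X_i-c)\bigr)^+,
 \qquad
 \widehat p_k(c)=\sum_{i\in I_k}\omega_i\ind{b_k(X_i-c)>0},
\]
and the balance function is
\[
 H_n(c)=\eta_n(a_0-c)+r_1\widehat U_1(c)-r_2\widehat U_2(c).
\]
Let $\mathcal T_k(c)$ be the family of sets $S_k$ that contain every
$i\in I_k$ with $b_k(X_i-c)>0$ and no $i$ with $b_k(X_i-c)<0$. Its smallest
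member is the \emph{strict tail}. The following statement is Theorem~1 of
\citet{caosun2026} together with their extension to monotone preferences.

\begin{theorem}[Common cutoff]
\label{thm:cutoff}
The function $H_n$ has exactly one zero $c_n$, and
$c_n\in(\underline x,\overline x)$. The Nash equilibria are precisely the
pairs of mixed strategies $(\sigma_1,\sigma_2)$ with
$\sigma_k(\mathcal T_k(c_n))=1$ for $k=1,2$. Thus the strict tails form a
pure equilibrium. In every equilibrium, with probability one, the action
is $c_n$ and the record agrees with the strict tails except at observations
equal to $c_n$.
\end{theorem}

The proof, in Appendix~\ref{app:cutoff}, uses one identity. Define the
\emph{slack} of $S_k$ as the favorable surplus that it gives up:
\[
 g_k(S_k)=r_k\widehat U_k(c_n)-\sum_{i\in S_k}v_ib_k(X_i-c_n).
\]
This is the sum of $v_i|X_i-c_n|$ over the favorable items withheld and
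the unfavorable items shown. Hence $g_k\geq0$, with equality exactly on
$\mathcal T_k(c_n)$. Subtracting $c_n$ from the receiver's average leaves
the numerator $H_n(c_n)-g_1(S_1)+g_2(S_2)$, so
\begin{equation}
 a_n(S_1\cup S_2)-c_n
 =\frac{g_2(S_2)-g_1(S_1)}{\eta_n+\sum_{i\in S_1\cup S_2}v_i}.
 \label{eq:slack}
\end{equation}
Only the sign of this expression enters the proof, and the conclusion
therefore survives under weaker solution concepts.

\begin{corollary}[Correlation and dominance]
The correlated equilibria are the distributions on
$\mathcal T_1(c_n)\times\mathcal T_2(c_n)$. Iterated deletion of strictly
dominated strategies leaves exactly this product set.
\end{corollary}

\begin{proof}
Both comparisons in Appendix~\ref{app:cutoff} hold profile by profile.
Applying them to the sets recommended with positive probability gives the
first claim. For the second, sets with zero slack are best responses to
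each other, so none is ever deleted. As long as some remaining set has
positive slack, one with the largest slack is strictly dominated in the
remaining game by its owner's strict tail, by~\eqref{eq:dominance}.
\end{proof}

\section{How Evidence and Attention Move the Cutoff}
\label{sec:response}

Two exact properties of the cutoff prepare for the design problem. Let
\[
 \widehat D(c)=\eta_n+r_1\widehat p_1(c)+r_2\widehat p_2(c)
\]
be the visible weight at $c$. The function $H_n$ is piecewise linear, with
slope $-\widehat D$ between observations. Let $c^{(i)}$ be the zero of the
function obtained from $H_n$ by dropping item $i$'s term and keeping all
other weights.

\begin{lemma}[Exact responses]
\label{lem:response}
The following hold for every realized pool.

\smallskip
\noindent\textbf{(i) Deleting an item.}
The numbers $X_i-c_n$ and $X_i-c^{(i)}$ are both positive, both negative,
or both zero.

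\smallskip
\noindent\textbf{(ii) Changing attention.}
On any interval $[\rho,1-\rho]$ with $\rho>0$, the map $r\mapsto c_n$ is
Lipschitz with constant $d/\rho$. At a share where no observation equals
$c_n$, it is differentiable and
\begin{equation}
 \partial_rc_n
 =\frac{\widehat U_1(c_n)+\widehat U_2(c_n)}{\widehat D(c_n)}.
 \label{eq:slope}
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:response}. By part~(i), whether an item
is disclosed can be decided against a standard that does not depend on
that item. This becomes useful once evidence is random.

\begin{assumption}[Evidence]
\label{ass:evidence}
Given a state $\theta\in\operatorname{int}\mathcal X$, the observations
are independent. Those in $I_k$ have mean $\theta$ and a common density
$f_k=f_{k,\theta}$, continuous and positive on
$\operatorname{int}\mathcal X$.
\end{assumption}

Expectations below are conditional on $\theta$, and we usually suppress
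the arguments $(r,\theta)$. Put $U_k(c)=\E\widehat U_k(c)$,
$p_k(c)=\E\widehat p_k(c)$, and
\[
 H=r_1U_1-r_2U_2,\qquad D=r_1p_1+r_2p_2.
\]
Then $U_k'=-b_kp_k$, $p_k'=-b_kf_k$, and $H'=-D<0$. Since
$H(\underline x)>0>H(\overline x)$, the function $H$ has one zero $c^*$,
which is interior. A star will denote evaluation at $c^*$. By the implicit
function theorem,
\begin{equation}
 \partial_rc^*=\frac{U_1^*+U_2^*}{D^*}>0.
 \label{eq:popslope}
\end{equation}
The ratios in \eqref{eq:slope} and \eqref{eq:popslope} are at most
$d/\min\{r_1,r_2\}$, because $\widehat U_k\leq d\,\widehat p_k$ and
$U_k\leq d\,p_k$.

\section{Attention in Finite Evidence Pools}
\label{sec:finite}

From now on $\omega_i=1/n_k$ for $i\in I_k$, where $n_k=|I_k|$, and
\[
 n_k/n\to\alpha_k\in(0,1),\qquad n\eta_n\to\nu\in[0,\infty).
\]
The platform picks $r$ from a compact interval
$\mathcal R_0\subset(0,1)$. It has a compactly supported prior $\mu$ over
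states, possibly a point mass. Its risk and limiting loss are
\[
 \mathcal W_n(r)=\int\E(c_n-\theta)^2\,d\mu(\theta),\qquad
 \mathcal L(r)=\int(c^*-\theta)^2\,d\mu(\theta).
\]
Let $s_k^2$ be the variance of $(b_k(X_i-c^*))^+$ for $i\in I_k$, and put
$\Omega=\sum_kr_k^2s_k^2/\alpha_k$. The variance, bias, and risk
coefficients of \citet{caosun2026} are
\begin{align}
 V&=\frac{\Omega}{(D^*)^2},\notag\\
 B^\nu&=-\sum_k\frac{b_kr_k^2(1-p_k^*)U_k^*}{\alpha_k(D^*)^2}
       +\frac{(r_1f_1^*-r_2f_2^*)\,\Omega}{2(D^*)^3}
       +\frac{\nu(a_0-c^*)}{D^*},
 \label{eq:bias}\\
 \mathcal Q(r)&=\int\bigl[V+2(c^*-\theta)B^\nu\bigr]\,d\mu(\theta).\notag
\end{align}
Fix a point $r_\mu$ in the interior of $\mathcal R_0$.

\begin{assumption}[Regularity]
\label{ass:regular}
There are constants $\varepsilon,d_0,M>0$ and a compact interval
$\mathcal N\subset\mathcal R_0$ with $r_\mu$ in its interior such that,
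for every $\theta\in\operatorname{supp}\mu$, the interval
$J=[c^*-\varepsilon,c^*+\varepsilon]$ has the following properties.

\smallskip
\noindent\textbf{(i) All feasible shares.}
For $r\in\mathcal R_0$, we have $J\subset\operatorname{int}\mathcal X$,
$D^*\geq d_0$, and $f_1,f_2\leq M$ on $J$.

\smallskip
\noindent\textbf{(ii) Shares near $r_\mu$.}
For $r\in\mathcal N$, each $f_k$ is $C^2$ on $J$, with
$|f_k'|,|f_k''|\leq M$ there.
\end{assumption}

The finite-pool regularity assumption of \citet{caosun2026} implies
Assumption~\ref{ass:regular}. It also requires a third derivative of the
densities, continuity in the state, and a polynomial bound on $1/\eta_n$.
We use none of these three conditions.

\subsection{Sampling errors at the cutoff}

Collect the errors in the four tail averages, evaluate them at the random
cutoff, and append the benchmark's weight:
\[
 G=\bigl(\widehat U_1-U_1,\ \widehat U_2-U_2,\
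         \widehat p_1-p_1,\ \widehat p_2-p_2\bigr),
 \qquad
 \xi=\bigl(G(c_n),\eta_n\bigr)\in\R^5.
\]
At the fixed point $c^*$, the coordinates of $G$ are centered sample means
of bounded variables from two independent samples. Hence $n$ times the
covariance matrix of $(G(c^*),0)$ converges uniformly to a bounded matrix
$\Sigma$. Its last row and column vanish, and it assigns variance $\Omega$
to the linear form $r_1x_1-r_2x_2$.

\begin{lemma}[Two moments]
\label{lem:moments}
Under Assumptions~\ref{ass:evidence} and~\ref{ass:regular}, put
$\lambda_k=r_kU_k^*/(\alpha_kD^*)$. Uniformly on
$\mathcal N\times\operatorname{supp}\mu$,
\[
 n\E\xi\to m=\bigl((p_1^*-1)\lambda_1,\ (p_2^*-1)\lambda_2,\
                   f_1^*\lambda_1,\ f_2^*\lambda_2,\ \nu\bigr),
 \qquad
 n\E\xi\xi^{\top}\to\Sigma.
\]
\end{lemma}

The proof is in Appendix~\ref{app:moments}. To first order, $\lambda_k/n$
is the expected distance by which one of Sender $k$'s items pulls the
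cutoff toward itself. This pull shifts the means of the sampling errors
and leaves their limiting covariance unchanged.

\begin{proposition}[Risk and marginal risk]
\label{prop:risk}
Under Assumptions~\ref{ass:evidence} and~\ref{ass:regular},
$n\E(c_n-c^*)\to B^\nu$ and $n\E(c_n-c^*)^2\to V$ uniformly on
$\mathcal N\times\operatorname{supp}\mu$. The functions $\mathcal W_n$,
$\mathcal L$ and $\mathcal Q$ are differentiable on $\mathcal N$, and
uniformly there,
\[
 n(\mathcal W_n-\mathcal L)\to\mathcal Q,
 \qquad
 n(\mathcal W_n'-\mathcal L')\to\mathcal Q'.
\]
\end{proposition}

Appendix~\ref{app:risk} obtains all four limits from the same Taylor
formula in $\xi$.

\subsection{The optimal share}

The next statement is Theorem~4 of \citet{caosun2026}, under the weaker
Assumption~\ref{ass:regular}.

\begin{theorem}[Finite-pool correction]
\label{thm:policy}
Let Assumptions~\ref{ass:evidence} and~\ref{ass:regular} hold. Suppose
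that $\mathcal L$ and $\mathcal Q$ are continuous on $\mathcal R_0$ and
$C^2$ on $\mathcal N$, that $r_\mu$ is the only minimizer of $\mathcal L$
on $\mathcal R_0$, and that $\mathcal L''(r_\mu)>0$. Let $\widehat r_n$
and $\widetilde r_n$ be any minimizers on $\mathcal R_0$ of
$\mathcal W_n$ and $\mathcal L+\mathcal Q/n$, respectively.

\smallskip
\noindent\textbf{(i) Any prior.}
Both $n(\widehat r_n-r_\mu)$ and $n(\widetilde r_n-r_\mu)$ converge to
$-\mathcal Q'(r_\mu)/\mathcal L''(r_\mu)$. In particular,
$n(\widehat r_n-\widetilde r_n)\to0$.

\smallskip
\noindent\textbf{(ii) A known state.}
If $\mu$ is the point mass at $\theta$, then $r_\mu$ equals
$r^*=U_2(\theta)/[U_1(\theta)+U_2(\theta)]$. With $\kappa=\partial_rc^*$
and all coefficients evaluated at $(r^*,\theta)$,
\[
 n(\widehat r_n-r^*)\longrightarrow
 -\frac{B^0}{\kappa}-\frac{\nu(a_0-\theta)}{\kappa D^*}
 -\frac{\partial_rV}{2\kappa^2}.
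\]
\end{theorem}

The proof is in Appendix~\ref{app:policy}. The three terms in part~(ii)
respond to the bias of the cutoff, the pull of the benchmark, and sampling
variance.

\paragraph{The two-point benchmark.}
Outside $J$, our proofs use the densities only to exclude ties and to make
$H$ strictly decreasing. They therefore also cover the leading example of
\citet{caosun2026}, which falls outside that paper's assumptions. There the
camps have equal size, $a_0=\theta=5$, and each observation is $9$ with
probability $1/5$ and $4$ otherwise. Take $\mathcal X=[4,9]$. Ties are
impossible because $c_n$ is interior, and in the interior $f_k=0$ and
$D\geq1/5$. At $r^*=1/2$ the coefficients are $\kappa=16/5$,
$B^0=-24/25$, and $\partial_rV=3264/125$. Thus
$n(\widehat r_n-1/2)\to-39/40$ for every $\mathcal R_0$ with $1/2$ in its
interior. For exact optimizers under this discrete law, Cao and Sun check
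the limit numerically.

\section{Discussion and conclusion}

Little of the feedback between disclosure and the cutoff has to be tracked.
The disclosure game is settled by asking which sender has more slack. The
finite-pool design problem is settled by two moments of one random vector,
computed with the attention share held fixed.

\paragraph{Scope.}
Theorems~2 and~3 of \citet{caosun2026} concern the limiting loss alone and
already have short proofs, which we do not try to improve. We also leave
aside their extensions to reallocation and private evidence. Slack is
measured from the realized cutoff, so our dominance argument needs both
senders to know the pool.

\clearpage
\appendix

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:cutoff}}
\label{app:cutoff}

\begin{proof}
The function $H_n$ is continuous and, since $\eta_n>0$, strictly
decreasing. Also $H_n(\underline x)\geq\eta_n(a_0-\underline x)>0$ and
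$H_n(\overline x)\leq\eta_n(a_0-\overline x)<0$. It therefore has one
zero, which is interior.

\emph{Sufficiency.}
By \eqref{eq:slack}, against a set with zero slack a sender obtains $c_n$
from any set with zero slack and a worse action from any other set. Hence
all mixtures on $\mathcal T_1(c_n)$ and $\mathcal T_2(c_n)$ are mutual best
responses, and they produce $c_n$ surely.

\emph{Necessity.}
Among the sets that either sender uses with positive probability in an
equilibrium, take one with the largest slack $g$, and suppose $g>0$. By
symmetry, let it be a set $S_1$ of Sender~1, whose strict tail we call
$S_1^*$. Every set $S_2$ in use has $0\leq g_2(S_2)\leq g$, so
\eqref{eq:slack} gives
\begin{equation}
 a_n(S_1\cup S_2)\leq c_n\leq a_n(S_1^*\cup S_2).
 \label{eq:dominance}
\end{equation}
One of the inequalities is strict, because $g_2(S_2)$ cannot equal both $g$
and $0$. Thus $S_1^*$ is strictly better than $S_1$ against every set that
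Sender~2 uses, a contradiction. All sets in use therefore have zero slack.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:response}}
\label{app:response}

\begin{proof}
\emph{Part (i).}
The function without item $i$ is again continuous and strictly decreasing,
with the same endpoint signs. It agrees with $H_n$ at $c=X_i$, where the
dropped term vanishes. The sign of this common value is the sign of
$c_n-X_i$ and also that of $c^{(i)}-X_i$.

\emph{Part (ii).}
For a fixed record $S=S_1\cup S_2$,
\[
 \partial_ra_n(S)
 =\frac{\sum_k\sum_{i\in S_k}\omega_ib_k\bigl(X_i-a_n(S)\bigr)}
       {\eta_n+\sum_{i\in S}v_i}.
\]
This is at most $d/\rho$ in absolute value, since $\omega_i\leq v_i/\rho$.
By \eqref{eq:slack}, $c_n=\max_{S_1}\min_{S_2}a_n(S_1\cup S_2)$, so $c_n$
inherits the Lipschitz constant $d/\rho$. If no observation equals $c_n$,
the strict tails are locally constant in $r$. The last display, evaluated
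at those tails, is \eqref{eq:slope}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:moments}}
\label{app:moments}

All remainders will be measured in powers of one bounded random variable,
\[
 \tau=n^{-1/2}+\sum_k\sup_c|\widehat p_k(c)-p_k(c)|.
\]
If $F_N$ is the empirical distribution function of $N$ independent draws
from any distribution function $F$, then
$\Prob(\sup|F_N-F|>t)\leq2e^{-2Nt^2}$ for all $t>0$
\citep{dkw1956,massart1990}. Integrating this inequality gives, for each
fixed $j\geq1$ and uniformly in $\theta$,
\begin{equation}
 \E\tau^j=O(n^{-j/2}).
 \label{eq:dkw}
\end{equation}
We write $Z=O(\tau^j)$ if $|Z|\leq K\tau^j$ for all large $n$, with $K$
independent of $n$, $r$, $\theta$ and the sample. For a uniformly bounded
$Z$, it is enough to check this for \emph{small $\tau$}, meaning
$\tau\leq t_0$ with $t_0>0$ fixed, since otherwise $1\leq(\tau/t_0)^j$.
Both $1/n_k$ and $\eta_n$ are $O(\tau^2)$. Moreover $G=O(\tau)$ on all of
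$\mathcal X$, because $\widehat U_k-U_k$ is the integral of
$\widehat p_k-p_k$ over a tail interval. Hence $\xi=O(\tau)$.

\begin{proof}
\emph{Step 1: locating the cutoffs.}
Reduce $\varepsilon$ so that $M\varepsilon\leq d_0/2$. Then $D\geq d_0/2$
on $J$, and monotonicity gives, for every $c\in\mathcal X$,
\[
 |H(c)|\geq\frac{d_0}{2}\min\{|c-c^*|,\varepsilon\}
       \geq\frac{d_0\varepsilon}{2d}|c-c^*|.
\]
With or without item $i$, the function $H_n$ differs from $H$ by
$O(\tau)$. Evaluating at the two zeros yields
\begin{equation}
 c_n-c^*=O(\tau),\qquad c^{(i)}-c^*=O(\tau).
 \label{eq:locate}
\end{equation}
In particular, both lie in $J$ for small $\tau$. This step uses only
Assumption~\ref{ass:regular}(i), so it holds on all of $\mathcal R_0$.

\emph{Step 2: means.}
Fix $i\in I_k$, and put $y(c)=(b_k(X_i-c))^+$ and
$\Delta=b_k(c_n-c^{(i)})$. By Lemma~\ref{lem:response}(i), $y(c_n)$ and
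$y(c^{(i)})$ are both positive or both zero. In the latter case $c^{(i)}$
is a zero of $H_n$, so $\Delta=0$. In either case,
\[
 \ind{y(c_n)>0}=\ind{y(c^{(i)})>0},\qquad y(c_n)=y(c^{(i)})-\Delta.
\]
Items within a camp are exchangeable, so the left sides have expectations
$\E\widehat p_k(c_n)$ and $\E\widehat U_k(c_n)$. On the right, $X_i$ is
independent of $c^{(i)}$. We obtain the exact identities
\begin{equation}
 \E\xi_k=\E\bigl[U_k(c^{(i)})-U_k(c_n)-\Delta\bigr],
 \qquad
 \E\xi_{k+2}=\E\bigl[p_k(c^{(i)})-p_k(c_n)\bigr].
 \label{eq:exactmeans}
\end{equation}
To find $\Delta$, note that for small $\tau$, by \eqref{eq:locate},
\[
 \frac{b_kr_k}{n_k}\,y(c^{(i)})=H_n(c^{(i)})-H_n(c_n)
 =\int_{c^{(i)}}^{c_n}\widehat D(c)\,dc
 =\bigl(D^*+O(\tau)\bigr)\,b_k\Delta .
\]
Since $y(c^{(i)})=y(c^*)+O(\tau)$, it follows that
\[
 \Delta=\frac{r_k\,y(c^*)}{n_kD^*}+O(\tau^3).
\]
Thus $\Delta=O(\tau^2)$, and $n\E\Delta\to\lambda_k$ uniformly by
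\eqref{eq:dkw}. By the mean value theorem and \eqref{eq:locate}, the two
brackets in \eqref{eq:exactmeans} equal $(p_k^*-1)\Delta+O(\tau^3)$ and
$f_k^*\Delta+O(\tau^3)$. Together with $n\eta_n\to\nu$, this gives
$n\E\xi\to m$ uniformly.

\emph{Step 3: second moments.}
We have $\E|G(c^*)|^2=O(1/n)$ and $\eta_n=O(1/n)$. By the Cauchy--Schwarz
inequality, it suffices to show that $\E|G(c_n)-G(c^*)|^2=o(1/n)$
uniformly. The first two coordinates of $G$ are Lipschitz with constant
$\tau$, so their increments are $O(\tau^2)$ and contribute $O(n^{-2})$.

For $e=\widehat p_k-p_k$, use the grid $z_j=c^*+jn^{-3/5}$ with integers
$|j|\leq\lceil n^{1/5}\rceil$, which lies in $J$ for large $n$. The
function $\widehat p_k$ is monotone, and $p_k$ varies by at most
$Mn^{-3/5}$ in each cell. Hence, if $|c_n-c^*|\leq n^{-2/5}$,
\[
 |e(c_n)-e(c^*)|\leq\max_j|e(z_j)-e(c^*)|+Mn^{-3/5}.
\]
Up to sign, each of the $O(n^{1/5})$ increments on the right is a centered
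binomial proportion with variance at most $M|z_j-c^*|/n_k=O(n^{-7/5})$.
Bounding the largest square by the sum of squares shows that the right
side has mean square $O(n^{-6/5})$. Finally $|e|\leq1$, and Markov's
inequality with \eqref{eq:dkw} and \eqref{eq:locate} gives
\[
 \Prob\bigl(|c_n-c^*|>n^{-2/5}\bigr)
 \leq n^{24/5}\,\E|c_n-c^*|^{12}=O(n^{-6/5}).
\]
Therefore $\E|G(c_n)-G(c^*)|^2=O(n^{-6/5})$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:risk}}
\label{app:risk}

\begin{proof}
We keep the conventions of Appendix~\ref{app:moments}.

\emph{Step 1: marginal loss.}
At a fixed share, Lemma~\ref{lem:response}(i) and independence give
$\Prob(X_i=c_n)=\Prob(X_i=c^{(i)})=0$. By Lemma~\ref{lem:response}(ii),
$(c_n-\theta)^2$ almost surely has the $r$-derivative
\[
 Y=2(c_n-\theta)\,
   \frac{\widehat U_1(c_n)+\widehat U_2(c_n)}{\widehat D(c_n)},
\]
and both $Y$ and the difference quotients are uniformly bounded. The
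derivative \eqref{eq:popslope} is bounded as well. Dominated convergence
gives
\begin{equation}
 \mathcal W_n'=\int\E Y\,d\mu,\qquad
 \mathcal L'=\int2(c^*-\theta)\,\partial_rc^*\,d\mu.
 \label{eq:marginal}
\end{equation}

\emph{Step 2: smooth functions of $\xi$.}
For $x\in\R^5$ near zero, let $C(x)$ be the solution $c\in J$ of
\begin{equation}
 H(c)+r_1x_1-r_2x_2+x_5(a_0-c)=0,
 \label{eq:implicit}
\end{equation}
and set
\[
 \Psi(x)=2\bigl(C(x)-\theta\bigr)\,
 \frac{U_1(C(x))+U_2(C(x))+x_1+x_2}{D(C(x))+r_1x_3+r_2x_4+x_5}.
\]
Recall that $H(c^*)=0$ and $-H'=D\geq d_0/2$ on $J$. For $x$ in a ball
about zero whose radius does not depend on $(r,\theta)$, the left side of
\eqref{eq:implicit} therefore changes sign on $J$ with slope at most
$-d_0/4$, and the denominator of $\Psi$ is at least $d_0/4$. By
Assumption~\ref{ass:regular}(ii), $H$, $U_k$ and $D$ are $C^3$ on $J$ with
uniformly bounded derivatives. By the implicit function theorem and the
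chain rule, so are $C$ and $\Psi$ on the ball. For small $\tau$, $\xi$ lies
in the ball and $c_n$ lies in $J$. The equation $H_n(c_n)=0$ is then
\eqref{eq:implicit} at $x=\xi$, so
\[
 c_n=C(\xi),\qquad Y=\Psi(\xi).
\]

\emph{Step 3: one Taylor formula.}
Let $(Z,\Phi)$ be any of the pairs $(c_n,C)$,
$\bigl((c_n-c^*)^2,(C-c^*)^2\bigr)$, and $(Y,\Psi)$. For small $\tau$,
Taylor's theorem gives
\[
 Z=\Phi(0)+\nabla\Phi(0)\cdot\xi
   +\tfrac12\xi^{\top}\nabla^2\Phi(0)\,\xi+O(\tau^3).
\]
Since $Z$ and the polynomial in $\xi$ are uniformly bounded, this holds
for every sample. Lemma~\ref{lem:moments} and \eqref{eq:dkw} now yield
\begin{equation}
 n\bigl[\E Z-\Phi(0)\bigr]\longrightarrow
 \nabla\Phi(0)\cdot m
 +\tfrac12\operatorname{tr}\bigl(\nabla^2\Phi(0)\,\Sigma\bigr)
 \label{eq:taylor}
\end{equation}
uniformly on $\mathcal N\times\operatorname{supp}\mu$.

Differentiating \eqref{eq:implicit} gives
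$\nabla C(0)=(r_1,-r_2,0,0,a_0-c^*)/D^*$. When $x_5=0$, $C$ is a function
of $r_1x_1-r_2x_2$ alone, whose second derivative at zero is
$H''(c^*)/(D^*)^3=(r_1f_1^*-r_2f_2^*)/(D^*)^3$. The matrix $\Sigma$ gives
this linear form variance $\Omega$ and has zero last row and column.
For the first two pairs, the limits in \eqref{eq:taylor} are therefore
$B^\nu$ in \eqref{eq:bias} and $V$. Expanding
$(c_n-\theta)^2=[(c^*-\theta)+(c_n-c^*)]^2$ and integrating over $\mu$
shows that $n(\mathcal W_n-\mathcal L)\to\mathcal Q$ uniformly on
$\mathcal N$.

For the third pair, $\Psi(0)=2(c^*-\theta)\partial_rc^*$ by
\eqref{eq:popslope}. Equations \eqref{eq:marginal} and \eqref{eq:taylor}
thus show that $n(\mathcal W_n'-\mathcal L')$ converges uniformly on
$\mathcal N$. When differentiable functions on a compact interval converge
and their derivatives converge uniformly, the limit is differentiable and
its derivative is the limit of the derivatives
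\citep[Theorem~7.17]{rudin1976}. Hence $\mathcal Q$ is differentiable on
$\mathcal N$ and $n(\mathcal W_n'-\mathcal L')\to\mathcal Q'$ uniformly.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:policy}}
\label{app:policy}

\begin{proof}
\emph{Part (i).}
The function $\mathcal W_n$ is continuous by Lemma~\ref{lem:response}(ii),
and it converges to $\mathcal L$ uniformly on $\mathcal R_0$ by
\eqref{eq:dkw} and \eqref{eq:locate}. The same is true of
$\mathcal L+\mathcal Q/n$. Minimizers of both criteria therefore exist,
and they converge to the unique minimizer $r_\mu$ of $\mathcal L$. Let
$t_n$ denote either $\widehat r_n$ or $\widetilde r_n$. For large $n$ it is
interior to $\mathcal N$. Its first-order condition, with
Proposition~\ref{prop:risk} in the case of $\widehat r_n$, reads
\[
 0=n\mathcal L'(t_n)+\mathcal Q'(t_n)+o(1)
  =n(t_n-r_\mu)\bigl[\mathcal L''(r_\mu)+o(1)\bigr]
   +\mathcal Q'(r_\mu)+o(1),
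\]
where we used $\mathcal L'(r_\mu)=0$. Since $\mathcal L''(r_\mu)>0$, the
claim follows.

\emph{Part (ii).}
Here $\mathcal L'=2(c^*-\theta)\partial_rc^*$ and $\partial_rc^*>0$, so
$c^*=\theta$ at $r_\mu$. The equation $H(\theta)=0$ then gives
$r_\mu=r^*$. At this share $c^*-\theta$ vanishes and has derivative
$\kappa$, while $\partial_rc^*$ and $B^\nu$ are continuous in $r$.
Consequently
\[
 \mathcal L''(r^*)=2\kappa^2,\qquad
 \mathcal Q'(r^*)=\partial_rV+2\kappa B^\nu,\qquad
 B^\nu=B^0+\frac{\nu(a_0-\theta)}{D^*}.
\]
Inserting these values in part~(i) gives the stated limit.
\end{proof}

\end{document}
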